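\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{question}[definition]{Question}
\setlist[enumerate,1]{label=(\roman*)}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}

\title{\textbf{Sem\"enov arithmetic and the dynamical Mordell--Lang problem in positive characteristic}}
\author{Claude}
\date{Autonomous unpublished manuscript}

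\begin{document}
\maketitle

\begin{abstract}
Xie and Yang asked whether every return set in characteristic $p$ is built from arithmetic progressions and from sums of powers of $p$ whose exponents run through semilinear sets. We show that the answer is no, and we determine what replaces the semilinear sets for commutative algebraic groups.

(i) For odd $p$, a split endomorphism of $(\mathbb{P}^1)^6$ has $\{p^m+p^{p^m}\mid m\geq0\}$ as a return set. For every $p$, polynomial automorphisms of affine spaces have return sets that grow like towers of exponentials of any prescribed height.

(ii) Every set that is existentially definable in Sem\"enov arithmetic $(\N,+,x\mapsto p^x)$ can be read off from the positions of the digits in a return set of an automorphism of $\Ga^l\times\Gm^{l'}$.

(iii) No other sets arise in this way from affine self-maps of commutative algebraic groups over $\Fb$. If the map is semisimple on the semiabelian part, then the question of Xie and Yang has a positive answer with Sem\"enov sets in place of semilinear sets.
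\end{abstract}

\noindent\textbf{MSC(2020)}: Primary: 37P55; Secondary: 11D61, 11U09, 14G17.

\section{Introduction}

Throughout, $K$ is an algebraically closed field of characteristic $p>0$. Varieties and maps are over $K$ unless we say otherwise, and closed subvarieties may be reducible. In all constructions, $t\in K$ is transcendental over $\F_p$. We put $\N=\{0,1,2,\dots\}$. By an arithmetic progression we mean a set $a+D\N$ with $a,D\in\N$, so a single point is one. Given a rational self-map $f$ of a variety $X$, a point $x\in X(K)$ whose orbit avoids the indeterminacy locus, and a closed subvariety $V\subseteq X$, the \emph{return set} is
\[
\{n\in\N\mid f^n(x)\in V(K)\}.
\]

Over $\mathbb{C}$, the dynamical Mordell--Lang conjecture predicts that every return set is a finite union of arithmetic progressions. This is known for \'etale maps \cite{BGT10} and for endomorphisms of $\mathbb{A}^2$ \cite{Xie17}, and a proof for split endomorphisms of products of curves has been announced in \cite{Zha26}. We refer to \cite{BGT16} for the background.

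In characteristic $p$ the prediction is false, since $(t+1)^n=t^n+1$ exactly when $n$ is a power of $p$. So the first task is to find out what a return set can look like. For $c_0,\dots,c_d\in\Q$ and $\Lambda\subseteq\N^d$, put
\[
S_{d,\Lambda}(c_0;c_1,\dots,c_d)=\Big\{c_0+\sum_{i=1}^dc_ip^{n_i}\ \Big|\ (n_1,\dots,n_d)\in\Lambda\Big\}.
\]
The expected answer has changed over time.
\begin{enumerate}
\item Derksen \cite{Der07} proved that for linear maps, one needs only arithmetic progressions and sets as above in which the exponents $n_i$ vary independently in progressions. Ghioca and Scanlon conjectured the same in general \cite[Conjecture 13.2.0.1]{BGT16}.
\item Xie and Yang \cite{XYa} disproved this conjecture. For maps of bounded degree, they showed that relations such as $n_2=2n_1$ have to be allowed.
\item In \cite[Section 5]{XYb}, they found an automorphism of a torus whose return sets are not all of Derksen's form. They also gave heuristic evidence that relations such as $n_3=n_1+n_2$ occur.
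\end{enumerate}
All of these relations are linear. Accordingly, Xie and Yang proposed the following refined form of the conjecture. Recall that a subset of $\N^d$ is \emph{semilinear} if it is defined by a Boolean combination of linear inequalities and congruences.

\begin{question}[{\cite[Question 5.9]{XYb}}]\label{q}
Is every return set of a dominant rational self-map, up to a finite set, a finite union of arithmetic progressions and of sets $S_{d,\Lambda}(c_0;c_1,\dots,c_d)\subseteq\N$ with $\Lambda$ semilinear?
\end{question}

A positive answer would force every infinite return set to have $\gg\log T$ elements below $T$ (Lemma \ref{log}). Our first theorem therefore gives a negative answer.

\begin{theorem}\label{example}
Let $p$ be odd. Consider the endomorphism
\[
f(x_1,x_2,x_3,y_1,y_2,y_3)=\big((t+1)x_1,\ tx_2,\ (t-1)x_3,\ y_1^p+y_1,\ y_2^p+y_2,\ y_3^p\big)
\]
of $\mathbb{A}^6$ and the starting point $(1,1,1,t,t^2,t)$. There is a closed subvariety of $\mathbb{A}^6$ whose return set is
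\[
\{p^m+p^{p^m}\mid m\in\N\}.
\]
\end{theorem}

\begin{remark}
The map $f$ extends to a split endomorphism of $(\mathbb{P}^1)^6$. By \cite[Corollary 1.9]{XYb}, Question \ref{q} has a positive answer for split maps of products of curves when the degrees greater than $1$ are pairwise distinct. Thus that hypothesis cannot be dropped. Likewise, the curve in \cite[Theorem 1.8]{XYb} cannot be replaced by a polarized system of higher dimension.
\end{remark}

The phenomenon occurs for every $p$, for invertible maps, and with towers of any height. We write $\log^{(d)}$ for the $d$-th iterated logarithm.

\begin{theorem}\label{tower}
For every prime $p$ and every $d\geq1$, there are an automorphism $f$ of the algebraic group $\Ga^N$ for some $N$, a point $x\in\Ga^N(K)$, and a closed subgroup $V\subseteq\Ga^N$, such that the return set is infinite and has $O(\log^{(d)}T)$ elements below $T$.
\end{theorem}

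These examples suggest that the exponential function should be allowed in the description of $\Lambda$.

\begin{definition}\label{semenov}
A \emph{Sem\"enov set} is a subset of $\N^k$ defined by an existential formula in the structure $(\N;0,1,+,x\mapsto p^x)$. Equivalently, it is a coordinate projection of a finite union of solution sets of finite systems of equations of the forms
\[
x_i=1,\qquad x_h=x_i+x_j,\qquad x_h=p^{x_j}.
\]
\end{definition}

For the equivalence, note that $x\neq y$ means that $x+z+1=y$ or $y+z+1=x$ for some $z$. The name refers to \cite{Sem84}, where the first-order theory of this structure is shown to be decidable. We will not use that result.

\begin{definition}
\begin{enumerate}
\item Let $G$ be a connected commutative algebraic group over $\Fb$. An \emph{affine self-map} of $G$ is a map $f(x)=\phi(x)+a$, where $\phi$ is a group endomorphism defined over $\Fb$ and $a\in G(K)$.
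\item An \emph{exponent set} of $S\subseteq\N$ is a set of the form
\[
\Big\{(k_1,\dots,k_d)\in\N^d\ \Big|\ c_0+\sum_{i=1}^dc_ip^{rk_i}\in S\Big\}
\]
with $d,r\geq1$ and $c_0,\dots,c_d\in\Q$.
\end{enumerate}
\end{definition}

For instance, the map in Theorem \ref{example} restricts to an affine self-map of $\Gm^3\times\Ga^3$. Our two main theorems go in opposite directions. The first says that every Sem\"enov set is encoded in a return set.

\begin{theorem}\label{realize}
Let $\Lambda\subseteq\N^k$ be a Sem\"enov set. Then there are integers $d\geq k$ and $0\leq e_1<\dots<e_d<r$, and a Sem\"enov set $\widetilde\Lambda\subseteq\N^d$ whose projection to the first $k$ coordinates is $\Lambda$, such that
\[
\{p^{rb_1+e_1}+\dots+p^{rb_d+e_d}\mid(b_1,\dots,b_d)\in\widetilde\Lambda\}
\]
is a return set of an affine automorphism of $\Ga^l\times\Gm^{l'}$ for some $l,l'$.
\end{theorem}

The second says that nothing more complicated happens on commutative groups. We call an endomorphism \emph{semisimple} if it is annihilated by a squarefree polynomial with integer coefficients.

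\begin{theorem}\label{structure}
Let $f(x)=\phi(x)+a$ be an affine self-map of a connected commutative algebraic group $G$ over $\Fb$, and let $S$ be a return set of $f$.
\begin{enumerate}
\item Every exponent set of $S$ is a Sem\"enov set.
\item The set $S$ is the union of finitely many arithmetic progressions and a set with $O((\log T)^C)$ elements below $T$, for some $C>0$.
\item Suppose that $\phi$ is semisimple on the maximal semiabelian subvariety of $G$. Then $S$ is a finite union of arithmetic progressions and of sets $S_{d,\Lambda}(c_0;c_1,\dots,c_d)$ in which $\Lambda$ is a Sem\"enov set.
\end{enumerate}
\end{theorem}

In part (iii), there is no condition on the unipotent part of $G$. So it covers all additive polynomial maps over $\Fb$ and their products with translations or with semisimple endomorphisms of semiabelian varieties over $\Fb$. In particular, it covers the systems that we construct for Theorems \ref{example} and \ref{tower}.

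Combining Theorem \ref{realize} with Theorem \ref{structure}(i), we get an exact description.

\begin{corollary}
A subset of $\N^k$ is a Sem\"enov set if and only if it is a coordinate projection of an exponent set of a return set of an affine self-map of a connected commutative algebraic group over $\Fb$.
\end{corollary}

Let us explain the mechanism. Suppose $n=m+m'$, where $m$ and $m'$ are powers of $p$. Since $(1+X)^n=(1+X^m)(1+X^{m'})$, a translation of a torus lets us recover $t^m$ and $t^{m'}$ algebraically from the $n$-th point of an orbit. The same identity holds when $X$ is the Frobenius endomorphism of $\Ga$. Applied to the point $t$, it lets us recover $t^{p^m}$ and $t^{p^{m'}}$. Now $t^{m'}=t^{p^m}$ is a \emph{closed condition}, and it says that $m'=p^m$. For Theorem \ref{realize}, we label the digits of $n$ by the residues of their positions modulo $r$, so that each digit can be recovered by a linear form. Sums of exponents are then read from $n^2$.

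We now compare with earlier work. The two halves of this mechanism have appeared separately. The map $y\mapsto y^p+y$ gives the return set $\{p^m\}$ in \cite[Example 5.4]{XYb}. The torus equation that we use in Theorem \ref{example} is taken from \cite[Proposition 5.7]{XYb}. The use of $n^2$ follows \cite[Example 5.5]{XYb}, and the coding of such sequences by torus maps goes back to \cite{SY14,CGSZ21}. The new step is to compare the digits found on $\Gm$ with those found on $\Ga$. Realization results for the sets in the Ghioca--Scanlon conjecture are given in \cite{CGSZ21,LN}. Return sets with gaps of tower type were known for analytic subvarieties and for backward orbits, see \cite{Yan26}. To our knowledge, ours are the first examples for forward orbits and algebraic subvarieties.

The proof of Theorem \ref{structure} starts as in \cite{CGSZ21}, by passing from the Mordell--Lang theorem to equations between linear recurrences. It rests on the theorems of Bell--Ghioca--Moosa \cite{BGM}, Derksen--Masser \cite{DM15}, Dong--Shafrir \cite{DS}, Laurent \cite{Lau84} and Evertse \cite{Eve84}. When $G$ is semiabelian, part (ii) is due to Ghioca--Ostafe--Saleh--Shparlinski \cite{GOSS21}, and more precise forms of part (iii) are known in special cases \cite{CGSZ21,XYa}.

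The paper is organized as follows. Section 2 collects the facts that we need. In Section 3 we construct the examples and prove Theorems \ref{example}, \ref{tower} and \ref{realize}; this section is elementary. Section 4 contains the proof of Theorem \ref{structure}. In Section 5 we state a corrected form of Question \ref{q} and say what remains open.

\section{Preparations}

We discuss sets of exponents in subsection 2.1. The results quoted in subsections 2.2 and 2.3 are needed only in Sections 4 and 5.

\subsection{Semilinear sets}

By \cite{GS66}, the semilinear subsets of $\N^d$ are exactly the finite unions of sets $v_0+\N v_1+\dots+\N v_s$ with $v_j\in\N^d$, and they are closed under projections. In particular, they are Sem\"enov sets. The Sem\"enov sets are closed under products, finite unions, finite intersections and projections.

\begin{lemma}\label{log}
Suppose that $\Lambda$ is semilinear and that $S_{d,\Lambda}(c_0;c_1,\dots,c_d)$ is an infinite subset of $\N$. Then it has $\gg\log T$ elements below $T$.
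\end{lemma}

\begin{proof}
We may assume $\Lambda=v_0+\N v_1+\dots+\N v_s$. The function $c_0+\sum c_ip^{n_i}$ is not constant on $\Lambda$, so it is not constant on some half-line $v+\N v_j$ with $v\in\Lambda$. Its value at $v+kv_j$ has the form $\sum_{l=0}^Ld_lp^{lk}$ with $L\geq1$ and $d_L\neq0$. As the values lie in $\N$, we have $d_L>0$. So this sequence is eventually increasing and is $O(p^{Lk})$.
\end{proof}

We will use two auxiliary notions.

\begin{definition}
\begin{enumerate}
\item A \emph{full $p$-set} is a set $S_{d,\N^d}(c_0;c_1,\dots,c_d)\subseteq\Q$. We do not require it to lie in $\N$.
\item A set $B\subseteq\N^m$ is \emph{$p$-semilinear} if there is a semilinear set $\mathcal P\subseteq\N^{m+h}$ such that
\[
B=\{v\mid(v,p^{k_1},\dots,p^{k_h})\in\mathcal P\text{ for some }k_1,\dots,k_h\in\N\}.
\]
\end{enumerate}
\end{definition}

The $p$-semilinear sets are Sem\"enov sets. They are closed under finite unions, finite intersections and projections.

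\subsection{The isotrivial Mordell--Lang theorem}

The following theorem extends the work of Moosa--Scanlon \cite{MS04}. We enlarge $K$ if necessary, which does not change any return set.

\begin{theorem}[{\cite[Theorem B]{BGM}}]\label{BGM}
Let $G$ be a commutative algebraic group over $\F_q$ and let $F$ be its $q$-Frobenius endomorphism. Let $V\subseteq G_K$ be a closed subvariety and let $\Gamma\subseteq G(K)$ be a finitely generated $\Z[F]$-module. Then $V(K)\cap\Gamma$ is a finite union of sets
\[
\Big\{a_0+\sum_{i=1}^sF^{\delta_ib_i}a_i\ \Big|\ b_1,\dots,b_s\in\N\Big\}+(H(K)\cap\Gamma).
\]
Here $a_i\in G(K)$, $\delta_i\geq1$, the set in braces is contained in $\Gamma$, and $H$ is an algebraic subgroup defined over a finite field.
\end{theorem}

\subsection{Unit equations}

We need two results in characteristic $0$ and one in characteristic $p$.

\begin{theorem}[\cite{Lau84}]\label{Laurent}
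Let $\chi_1,\dots,\chi_s:\Z^m\to\Qb^\times$ be homomorphisms and let $\beta_1,\dots,\beta_s\in\Qb$. Then the solutions $v\in\Z^m$ of $\sum\beta_i\chi_i(v)=0$ form a finite union of cosets of subgroups. In particular, the solutions in $\N^m$ form a semilinear set.
\end{theorem}

We call a vanishing sum \emph{minimal} if no nonempty proper subsum vanishes. We denote the absolute logarithmic height by $\mathrm h$.

\begin{theorem}[\cite{Eve84}]\label{Evertse}
Let $L$ be a number field, let $\Sigma$ be a finite set of places containing the archimedean ones, and let $m\geq2$. There is a constant $C$ with the following property. If $x_1,\dots,x_m$ are $\Sigma$-units, $y_1,\dots,y_m$ are nonzero $\Sigma$-integers, and $\sum x_ky_k=0$ is a minimal vanishing sum, then
\[
\mathrm h(x_i/x_j)\leq3\sum_k\mathrm h(y_k)+C\quad\text{for all }i,j.
\]
\end{theorem}

To deduce this form, let $X=(x_1y_1:\dots:x_my_m)$. By \cite[Theorem 1]{Eve84}, all but finitely many such projective points satisfy $\frac12\mathrm h(X)\leq\sum_k\sum_{v\in\Sigma}\log|x_ky_k|_v$, with the absolute values normalized as in the definition of $\mathrm h$. The right side is at most $\sum_k\mathrm h(y_k)$, and $\mathrm h(x_i/x_j)\leq\mathrm h(X)+\mathrm h(y_i)+\mathrm h(y_j)$.

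For fields, the next theorem is due to Derksen and Masser \cite{DM15}.

\begin{theorem}[{\cite[Theorem 1.3]{DS}}]\label{DS}
Let $M$ be a finitely generated module over the ring $(\Z/p^e)[X_1^{\pm1},\dots,X_N^{\pm1}]$, and let $m_0,\dots,m_s\in M$. The set of $(v_1,\dots,v_s)\in\Z^{Ns}$ such that $\sum_{i=1}^sX^{v_i}m_i=m_0$ is a finite union of sets
\[
\{w_0+p^{lk_1}w_1+\dots+p^{lk_h}w_h\mid k_1,\dots,k_h\in\N\}+L,
\]
where $l\geq1$, $w_j\in\Q^{Ns}$, and $L$ is a subgroup of $\Z^{Ns}$.
\end{theorem}

A power of $p$ is a power of $p^l$ if and only if it is congruent to $1$ modulo $p^l-1$. Hence, if the $v_i$ are integral linear functions of a variable $v\in\N^m$, then the set of solutions $v$ is $p$-semilinear.

\section{Return sets with towers}

We write $k\preceq n$ if every base $p$ digit of $k$ is at most the corresponding digit of $n$. By Lucas's theorem, $\binom nk$ is congruent modulo $p$ to the product of the binomial coefficients of the digits. In particular, it is nonzero in $\F_p$ if and only if $k\preceq n$.

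\subsection{The split example}

\begin{proof}[Proof of Theorem \ref{example}]
Put $\sigma_1=y_1-y_3-t$ and $\sigma_2=y_2-y_3^2-t^2$, and consider the polynomials
\[
Q_1(X)=X^2-\frac{x_1-x_3}{2}X+x_2,\qquad Q_2(X)=X^2-\sigma_1X+\frac{\sigma_1^2-\sigma_2}{2}.
\]
Let $V$ be defined by the two equations
\[
x_1+x_3=2x_2+2,\qquad\mathrm{Res}(Q_1,Q_2)=0.
\]
Let $\tau$ be the endomorphism $y\mapsto y^p$ of $\Ga$. The $n$-th point of the orbit is
\[
\big((t+1)^n,\ t^n,\ (t-1)^n,\ (1+\tau)^n(t),\ (1+\tau)^n(t^2),\ \tau^n(t)\big).
\]

At this point, the first equation reads $\sum_{k\equiv n\,(2)}\binom nkt^k=t^n+1$. It holds if and only if $n$ is even and positive, and no even $k$ with $0<k<n$ satisfies $k\preceq n$. Since $p$ is odd, an integer has the same parity as its digit sum. So the first equation holds if and only if the digit sum of $n$ is $2$.

Suppose then that $n=m+m'$ with $m=p^b$ and $m'=p^c$. We have $(t\pm1)^n=(t^m\pm1)(t^{m'}\pm1)$, so the roots of $Q_1$ are $t^{p^b}$ and $t^{p^c}$. We also have $(1+\tau)^n=1+\tau^m+\tau^{m'}+\tau^n$. Hence $\sigma_1=t^{p^m}+t^{p^{m'}}$ and $\sigma_2=t^{2p^m}+t^{2p^{m'}}$, so the roots of $Q_2$ are $t^{p^m}$ and $t^{p^{m'}}$.

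Therefore the resultant vanishes if and only if $\{b,c\}$ meets $\{p^b,p^c\}$. As $p^b>b$ and $p^c>c$, this means that $c=p^b$ or $b=p^c$.
\end{proof}

\subsection{Reading the digits}

Fix $d\geq1$ and an integer $r\geq15d^3$. Put $q=p^r$ and $e_i=2(i+2di^2)$ for $1\leq i\leq d$. The number $e_i+e_j$ determines $i+j$ and $i^2+j^2$. So we have
\begin{equation}\label{sidon}
\text{the sums }e_i+e_j\ (i\leq j)\text{ are even, pairwise distinct, and at most }r-3.
\end{equation}
We call $n$ \emph{admissible} if
\[
n=m_1+\dots+m_d,\qquad m_i=p^{e_i}q^{b_i},\qquad b_1,\dots,b_d\in\N.
\]
The $b_i$ are then determined by $n$. For a residue $j$ modulo $q-1$, define
\begin{equation}\label{fourier}
A_j(n;X)=\sum_{k\equiv j\ (\mathrm{mod}\ q-1)}\binom nkX^k=-\sum_{\zeta\in\F_q^\times}\zeta^{-j}(1+\zeta X)^n\ \in\F_p[X].
\end{equation}

\begin{lemma}\label{fold}
Suppose that the positions of the nonzero digits of $n$ are pairwise incongruent modulo $r$, and that none is congruent to $r-1$. Then $A_k(n;X)=\binom nkX^k$ for every $k\preceq n$.
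\end{lemma}

\begin{proof}
Let $k=\sum k_\nu p^\nu\preceq n$. Modulo $q-1$, it is congruent to $\sum k_\nu p^{\nu\bmod r}$. This integer lies in $[0,q-1)$, and its digits determine those of $k$. So distinct integers $k\preceq n$ are incongruent modulo $q-1$.
\end{proof}

Let $J$ be the set of residues modulo $q-1$ of the sums $\sum_{i\in I}p^{e_i}$, for $I\subseteq\{1,\dots,d\}$. Let $j_0=\sum_{i=1}^dp^{e_i}$.

\begin{lemma}\label{digits}
\begin{enumerate}
\item The integer $n$ is admissible if and only if $n\equiv j_0\pmod{q-1}$ and $A_j(n;t)=0$ for all $j\notin J$.
\item If $n$ is admissible, then for all $i$ and all $j\neq i$ we have
\[
A_{p^{e_i}}(n;X)=X^{m_i},\qquad A_{p^{2e_i}}(n^2;X)=X^{m_i^2},\qquad A_{2p^{e_i+e_j}}(n^2;X)=X^{2m_im_j}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The conditions are clearly necessary. Conversely, assume that they hold. Since $t$ is transcendental, every $k\preceq n$ has its residue in $J$. Taking $k=p^\nu$, we see that each nonzero digit of $n$ has a position congruent to some $e_i$ modulo $r$.

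Suppose that the digits in the class of $e_i$ add up to at least $2$. Then some $k\preceq n$ is congruent to $2p^{e_i}$. But $2p^{e_i}<q-1$ has a digit $2$ if $p$ is odd, and a digit in an odd position if $p=2$. So its residue is not in $J$, a contradiction. Thus $n=\sum_{i\in I}p^{e_i}q^{b_i}$ for some $I$, and the congruence forces $I=\{1,\dots,d\}$.

(ii) The first formula follows from Lemma \ref{fold}. Next, write $n^2=\sum_im_i^2+\sum_{i<j}2m_im_j$. Each term is a single digit. Its position is congruent to $2e_i$ or $e_i+e_j$ modulo $r$, except that the position of $2m_im_j$ is congruent to $e_i+e_j+1$ when $p=2$. By \eqref{sidon}, Lemma \ref{fold} applies to $n^2$. Finally, $\binom{n^2}{k}=1$ in $\F_p$ when $k$ is one of these terms.
\end{proof}

\subsection{The general construction}

We keep the notation of subsection 3.2. By an \emph{elementary equation} in $b_1,\dots,b_d$ we mean one of the following:
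\[
\text{(a) }b_i=1;\qquad\text{(b) }b_h=b_i+b_j+s\quad(s\in\N);\qquad\text{(c) }b_h=p^sq^{b_j}\quad(0\leq s<r).
\]

\begin{proposition}\label{universal}
There are an affine automorphism of some $\Ga^l\times\Gm^{l'}$ and a starting point with the following property. If $\Lambda\subseteq\N^d$ is a finite union of solution sets of finite systems of elementary equations, then $\{\sum_ip^{e_i}q^{b_i}\mid b\in\Lambda\}$ is the return set into some closed subvariety.
\end{proposition}

\begin{proof}
The system is the product of a multiplicative part and an additive part.

\emph{The multiplicative part.} Fix a generator $\zeta_0$ of $\F_q^\times$. Take the torus with coordinates $v$ and $x_\zeta,w_\zeta$ for $\zeta\in\F_q^\times$, with the automorphism
\[
v\mapsto\zeta_0v,\qquad x_\zeta\mapsto(1+\zeta t)x_\zeta,\qquad w_\zeta\mapsto(1+\zeta t)x_\zeta^2w_\zeta.
\]
Start with all coordinates equal to $1$. At time $n$ we have $v=\zeta_0^n$, $x_\zeta=(1+\zeta t)^n$ and $w_\zeta=(1+\zeta t)^{n^2}$.

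By \eqref{fourier}, the values $A_j(n;t)$ and $A_j(n^2;t)$ are given by fixed linear forms in the $x_\zeta$ and in the $w_\zeta$. By Lemma \ref{digits}(i), the admissible integers form the return set of a closed subvariety $V_0$, defined by $v=\zeta_0^{j_0}$ and by linear equations in the $x_\zeta$. By Lemma \ref{digits}(ii), there are linear forms $\xi_i$ in the $x_\zeta$, and polynomials $\eta_{ij}$ in the $w_\zeta$, such that at every admissible time
\begin{equation}\label{xi}
\xi_i=t^{m_i},\qquad\eta_{ij}=t^{2m_im_j}\qquad(1\leq i,j\leq d).
\end{equation}

\emph{The additive part.} Let $F$ be the endomorphism $y\mapsto y^q$ of $\Ga$. We would like to use the maps $1+\zeta F$, but they are not invertible. So we pass to a larger ring. Let $\theta$ be an indeterminate and put
\[
R=\F_q\Big[\theta,\frac1{\theta^q-\theta}\Big],\qquad\mathcal U=\{\theta\}\cup\Big\{\frac1{\theta+c}\ \Big|\ c\in\F_q\Big\},\qquad z=\Big(\sum_{u\in\mathcal U}u\Big)^q.
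\]
The poles of $z$ are exactly the points of $\mathbb{P}^1(\F_q)$. Hence $R$ is the integral closure of $\F_q[z]$ in $\F_q(\theta)$, and it is a free $\F_q[z]$-module of some finite rank $\rho$. Choose a basis. The regular representation $R\to M_\rho(\F_q[z])$, followed by $z\mapsto F$, gives an action of $R$ on $\Ga^\rho$ by group endomorphisms. The element $z$ acts by $F$ on each coordinate, the elements of $\F_q$ act as scalars, and the units of $R$ act by automorphisms.

For $u\in\mathcal U$ and $\zeta\in\F_q^\times$, the element $1+\zeta u$ is a unit of $R$. Hence so is $1+\zeta u^{p^a}$ for every $a\geq0$, being the $p^a$-th power of an element of the same kind. For each triple $(u,\zeta,a)$ with $0\leq a<2r$, take one copy of $\Ga^\rho$, with the automorphism $1+\zeta u^{p^a}$ and the starting point $P=(t,0,\dots,0)$.

Let $n$ be admissible, let $1\leq j\leq d$ and $0\leq s<r$, and put $a=r+s-e_j$. Since $p^am_j=q\cdot p^sq^{b_j}$ is a power of $p$, formula \eqref{fourier} and Lemma \ref{digits}(ii) give
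\[
-\sum_{u\in\mathcal U}\sum_{\zeta\in\F_q^\times}\zeta^{-p^{e_j}}(1+\zeta u^{p^a})^n=\sum_{u\in\mathcal U}u^{p^am_j}=z^{p^sq^{b_j}}
\]
in $R$. Apply both sides to $P$ and take the first coordinate. We obtain a linear form $\omega_{j,s}$ on the additive part, independent of $n$, such that at every admissible time
\begin{equation}\label{omega}
\omega_{j,s}=t^{q^{\,p^sq^{b_j}}}.
\end{equation}

\emph{The equations.} Compare the exponents of $t$ in \eqref{xi} and \eqref{omega}. At an admissible time, the elementary equations (a), (b) and (c) are respectively equivalent to
\[
\xi_i=t^{p^{e_i}q},\qquad\xi_h^{2p^{e_i+e_j}}=\eta_{ij}^{p^{e_h}q^s},\qquad\xi_h=\omega_{j,s}^{p^{e_h}}.
\]
These are closed conditions. Taking finite intersections and unions of them inside $V_0$ gives the required subvariety.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tower}]
Use the system above with the equations $b_{i+1}=q^{b_i}$ for $1\leq i<d$. The coordinates $w_\zeta$ are not needed, so we delete them. The map is $K$-linear in $v$ and the $x_\zeta$, and we regard these as coordinates on copies of $\Ga$. Add one more coordinate $v'$, fixed by the map and started at $1$, and replace the equation $v=\zeta_0^{j_0}$ by $v=\zeta_0^{j_0}v'$.

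Now the map is a group automorphism of some $\Ga^N$. All the equations are additive, so they define a closed subgroup. There is exactly one return time for each $b_1\in\N$. It is at least $q^{b_d}$, which is the $d$-th iterate of $x\mapsto q^x$ evaluated at $b_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{realize}]
We only have to pass from the base $q$ to the base $p$. Describe $\Lambda$ as in Definition \ref{semenov}, using variables $x_1,\dots,x_{d_0}$, of which the first $k$ are the coordinates of $\Lambda$. Choose $\mu\geq1$ so large that $r=2^\mu$ and $d=d_0(\mu+1)$ satisfy $r\geq15d^3$.

For each $j\leq d_0$, introduce new variables $x_{j,0},\dots,x_{j,\mu-1}$. Replace each equation $x_h=p^{x_j}$ by the disjunction, over $0\leq s<r$, of the systems
\[
x_{j,i+1}=2x_{j,i}\quad(0\leq i<\mu-1),\qquad x_j=2x_{j,\mu-1}+s,\qquad x_h=p^sq^{x_{j,0}}.
\]
The first two conditions say that $x_{j,0}$ and $s$ are the quotient and the remainder of $x_j$ on division by $r$. The third then says that $x_h=p^{x_j}$.

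We obtain a finite union $\widetilde\Lambda\subseteq\N^d$ of solution sets of systems of elementary equations, and it projects onto $\Lambda$. Now apply Proposition \ref{universal}.
\end{proof}

\begin{remark}
Isolated return times can be very large. Take $r=15d^3$. Keep $v$ and the $x_\zeta$, and replace the additive part by the maps $y_\zeta\mapsto y_\zeta+\zeta y_\zeta^q$ for $\zeta\in\F_q^\times$, started at $t$. At admissible times, a linear form in the $y_\zeta$ equals $t^{q^{m_j}}$. So we can impose $b_1=1$ and $b_{j+1}=m_j$ for $1\leq j<d$. This system has dimension $2q-1$, and it is given by polynomials over $\F_q$ of degree at most $q^2$ in $t$ and the coordinates. It has exactly one return time, which is at least a tower of $d$ copies of $q$. Hence no tower of fixed height in the dimension, the degrees and the size of the constant field bounds the first return time.
\end{remark}

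\section{Affine self-maps of commutative groups}

In this section we prove Theorem \ref{structure}. We fix $G$ and $f(x)=\phi(x)+a$ as in the statement, together with a starting point $x$ and a closed subvariety $V$. Let $S$ be the return set and let $A$ be the maximal semiabelian subvariety of $G$.

\subsection{Separating the two characteristics}

We show that the condition $f^n(x)\in V(K)$ splits into a part in characteristic $p$, which is $p$-semilinear, and a polynomial-exponential equation in characteristic $0$.

\begin{lemma}\label{integral}
We have $p^eG=A$ for some $e\geq0$. Moreover, if $q$ is a suitable power of $p$, then $G$ and $\phi$ are defined over $\F_q$ and the $q$-Frobenius $F$ has the following properties. They persist when $q$ is replaced by a power of $q$.
\begin{enumerate}
\item The endomorphism $\phi$ commutes with $F$ and is annihilated by a monic polynomial over $\Z[F]$.
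\item The restriction $F|_A$ is annihilated by a squarefree monic polynomial over $\Z$. For each root $\alpha$ of this polynomial, either all conjugates of $\alpha$ have modulus $q$, or all have modulus $q^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $\Fb$, the group $G$ is the sum of $A$ and a connected unipotent subgroup \cite[\S5.6]{Bri17}. This gives the first assertion.

The subgroups $p^iG$ are stable under $\phi$. Each quotient $p^iG/p^{i+1}G$ is connected and killed by $p$, so it is a vector group \cite[Chapter VII, Proposition 11]{Ser88}. Choose $q$ so that all these data are defined over $\F_q$. The ring of $\F_q$-endomorphisms of $\Ga^l$ is a finite module over its central subring $\F_p[F]$, and $\mathrm{End}(A)$ is a finite $\Z$-module. So $\phi$ satisfies a monic polynomial over $\Z[F]$ on $A$ and on each quotient. The product of these polynomials annihilates $\phi$, which proves (i).

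The Frobenius is semisimple on the toric part of $A$, with eigenvalues of modulus $q$. It is also semisimple on the abelian quotient, with eigenvalues of modulus $q^{1/2}$ by Weil's theorem. The two minimal polynomials are coprime, and their product annihilates $F|_A$. This proves (ii).
\end{proof}

\begin{proposition}\label{reduction}
There is $n_0$ such that $S\cap[n_0,\infty)$ is a finite union of sets of the form
\[
Z=\{n\mid\text{there is }b\in\N^s\text{ with }(n,b)\in B\text{ and satisfying }\eqref{zero}\},
\]
where $B\subseteq\N^{1+s}$ is $p$-semilinear and \eqref{zero} is an equation
\begin{equation}\label{zero}
\sum_jP_j(n)\lambda_j^n=\sum_{i=1}^sF^{b_i}a_i
\end{equation}
with the following properties.
\begin{enumerate}
\item It takes place in a finite-dimensional $\Qb$-vector space $W$. The operator $F$ is diagonalizable on $W$, with eigenvalues as in Lemma \ref{integral}(ii).
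\item The $P_j$ are $W$-valued polynomials and the $\lambda_j$ lie in $\Qb^\times$. No ratio $\lambda_j/\lambda_{j'}$ with $j\neq j'$ is a root of unity.
\item If $\phi|_A$ is semisimple, then $P_j$ is constant when $\lambda_j\neq1$, and has degree at most $1$ when $\lambda_j=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: an equation in a module.} Let $\Gamma$ be the $\Z[F,\phi]$-module generated by $x$ and $a$. It contains the orbit, and it is finitely generated over $\Z[F]$ by Lemma \ref{integral}(i). Apply Theorem \ref{BGM}. After replacing $q$ by a power and splitting the $b_i$ into residue classes, we may assume that all $\delta_i$ equal $1$ and that the subgroups $H$ are defined over $\F_q$. It suffices to treat one of the resulting sets.

Let $\Gamma'$ be the $\Z[F]$-module generated by $\Gamma$ and $a_0,\dots,a_s$, and put $M=\Gamma'/(\Gamma'\cap H(K))$. We regard $M$ as a finitely generated $\Z[z]$-module, with $z$ acting by $F$. Let $u_n\in M$ be the class of $f^n(x)$. The point $f^n(x)$ lies in our set if and only if
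\begin{equation}\label{module}
u_n=a_0+\sum_{i=1}^sz^{b_i}a_i\quad\text{in }M
\end{equation}
for some $b\in\N^s$. Since $f^{n+1}(x)-f^n(x)=\phi^n(f(x)-x)$, the sequence $(u_n)$ satisfies a linear recurrence with a monic characteristic polynomial $\chi\in\Z[z][X]$. Note also that $p^e\Gamma'\subseteq A(K)$. So $p^eM$ is a finitely generated abelian group, by Lemma \ref{integral}(ii).

\emph{Step 2: splitting the module.} The torsion subgroup of $M$ is a finitely generated submodule. So it is killed by some integer $N=p^{e'}N'$ with $e'\geq1$ and $p\nmid N'$, and it meets $NM$ trivially. Therefore $M$ embeds into the product of
\[
W=M\otimes\Qb,\qquad M/N'M,\qquad M'=M/p^{e'}M.
\]
The module $M/N'M$ is a quotient of $p^eM$, so it is finite.

Let $\mathcal O$ be the localization of $(\Z/p^{e'})[z]$ at the prime ideal $(p)$. It is an Artinian local ring in which $z$ is a unit. The kernel of $M'\to M'\otimes\mathcal O$ is killed by a single polynomial $g\in\Z[z]$ that is nonzero modulo $p$, and it meets $gM'$ trivially. The module $M'/gM'$ is finite.

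Thus \eqref{module} holds if and only if it holds in $W$, in $M'\otimes\mathcal O$, and in two finite modules. In a finite module, the sequences $(u_n)_n$ and $(z^ba_i)_b$ are eventually periodic. So the finite modules impose a semilinear condition on $(n,b)$.

\emph{Step 3: the equation in $M'\otimes\mathcal O$.} By adjoining roots and passing to a local factor, we find a finite free local $\mathcal O$-algebra $\mathcal O'$ over which $\chi=\prod_j(X-\alpha_j)$. The module $M'\otimes\mathcal O$ embeds into $M''=M'\otimes\mathcal O'$. The recurrence gives an $\mathcal O'$-linear map
\[
\mathcal O'[X]/(\chi)\to M'',\qquad X^n\mapsto u_n.
\]
The source is a product of Artinian local rings. In each factor, $X-\alpha_j$ is nilpotent for some $j$. As $p$ is also nilpotent, we have $X^D=\alpha_j^D$ in that factor when $D$ is a large power of $p$. Moreover, $\alpha_j^D$ is then either $0$ or a unit. Consequently, for each $0\leq n_1<D$ there are units $\beta_j\in\mathcal O'$ and elements $m_j\in M''$ such that
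\[
u_{n_1+Dh}=\sum_j\beta_j^hm_j\qquad\text{for all }h\geq1.
\]
Let a Laurent polynomial ring over $\Z/p^{e'}$ act on $M''$ through $z$ and the $\beta_j$, and apply Theorem \ref{DS} to the submodule generated by the $m_j$ and the $a_i$. It follows that the solutions $(n,b)$ of \eqref{module} in $M''$ with $n\geq D$ form a $p$-semilinear set.

\emph{Step 4: the equation in $W$.} The space $W$ is a quotient of $p^e\Gamma'\otimes\Qb$, which gives (i). Let $\chi_A\in\Z[X]$ be a nonzero polynomial annihilating $\phi|_A$, chosen squarefree if $\phi|_A$ is semisimple. We have $p^e(f(x)-x)\in A(K)$. So in $W$, the sequence $(u_n-a_0)$ satisfies the recurrence with characteristic polynomial $(X-1)\chi_A(X)$. For large $n$ it is therefore of the form $\sum_jP_j(n)\lambda_j^n$, and (iii) holds.

Finally, restrict $n$ to a residue class modulo a suitable integer. Then we can merge the terms for which the ratio of the $\lambda_j$ is a root of unity, using $1$ as the representative of the roots of unity. This gives (ii) and preserves (iii). We let $B$ be defined by this congruence, by $n\geq n_0$, and by the conditions found in Steps 2 and 3.
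\end{proof}

\subsection{The form of the return set}

We first prove part (i) of the theorem.

\begin{proof}[Proof of Theorem \ref{structure}(i)]
For $k\in\N^d$, put $\nu(k)=c_0+\sum c_ip^{rk_i}$. The relation $n=\nu(k)$ defines a Sem\"enov subset of $\N^{1+d}$. So the condition $\nu(k)=n_1$ is Sem\"enov for each fixed $n_1<n_0$, and it remains to treat the condition $\nu(k)\in Z$, with $Z$ as in Proposition \ref{reduction}.

In \eqref{zero}, substitute $\nu(k)$ for $n$ in the polynomials $P_j$, but not in the exponents. We get
\[
\sum_jP_j(\nu(k))\lambda_j^n=\sum_{i=1}^sF^{b_i}a_i.
\]
Expand the left side and take coordinates in an eigenbasis of $F$. This gives a system of linear relations between characters of $\Z^{1+s+d}$, evaluated at $(n,b,k)$. By Theorem \ref{Laurent}, its set of solutions $B'\subseteq\N^{1+s+d}$ is semilinear. Now $\nu(k)\in Z$ if and only if there are $n$ and $b$ with
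\[
n=\nu(k),\qquad(n,b)\in B,\qquad(n,b,k)\in B'.
\]
This defines a Sem\"enov set.
\end{proof}

For the other two parts, we need to cover the return set by progressions and sparse sets. The next lemma does so for its $p$-semilinear subsets.

\begin{lemma}\label{noether}
Let $Z\subseteq S$ be $p$-semilinear. Then $Z$ is covered by finitely many arithmetic progressions contained in $S$ together with finitely many full $p$-sets.
\end{lemma}

\begin{proof}
Let $\mathcal P\subseteq\N^{1+h}$ be a semilinear set defining $Z$. It is given by a Boolean combination of conditions on $y\in\N^h$ alone, congruences modulo some $D\geq1$, and comparisons of $n$ with finitely many affine functions $\ell_\nu(y)$ with rational coefficients. Since $G$ is Noetherian, there is $L$ such that
\[
\bigcap_{j=0}^Lf^{-jD}(V)=\bigcap_{j\geq0}f^{-jD}(V).
\]

Let $n\in Z$, and choose $y=(p^{k_1},\dots,p^{k_h})$ with $(n,y)\in\mathcal P$. Suppose first that no $\ell_\nu(y)$ lies in $[n,n+LD]$. Then $(n+jD,y)\in\mathcal P$ for $0\leq j\leq L$. Hence $n,n+D,\dots,n+LD$ lie in $S$, and so $n+D\N\subseteq S$. The integers $n$ with this last property form a union of at most $D$ arithmetic progressions.

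Otherwise, some $\ell_\nu(y)-n$ lies in $[0,LD]$. It has bounded denominator, so it takes only finitely many values. Hence $n$ lies in one of finitely many full $p$-sets.
\end{proof}

\begin{lemma}\label{rational}
Let $\alpha$ be as in Lemma \ref{integral}(ii) and let $c_0,\dots,c_s\in\Qb$. The rational values of $c_0+\sum_ic_i\alpha^{b_i}$, for $b\in\N^s$, are covered by finitely many full $p$-sets.
\end{lemma}

\begin{proof}
Suppose that $\alpha'/\alpha$ is a root of unity for every conjugate $\alpha'$ of $\alpha$. Then some positive power of $\alpha$ is rational, and so a further power is a power of $p$. Split the $b_i$ into residue classes, and apply a $\Q$-linear projection $\Qb\to\Q$ to the coefficients. The assertion follows.

Otherwise, choose $\sigma\in\mathrm{Gal}(\Qb/\Q)$ such that $\sigma(\alpha)/\alpha$ is not a root of unity. Since $|\sigma(\alpha)|=|\alpha|>1$, the numbers $\alpha$ and $\sigma(\alpha)$ are multiplicatively independent. A rational value gives a solution of
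\[
c_0+\sum_ic_i\alpha^{b_i}=\sigma(c_0)+\sum_i\sigma(c_i)\sigma(\alpha)^{b_i}.
\]
By Theorem \ref{Laurent}, the solutions in $\Z^s$ form finitely many cosets $b^0+L$. On $L$, the characters $b\mapsto\alpha^{b_i}$ and $b\mapsto\sigma(\alpha)^{b_j}$ agree only if both are trivial. By the linear independence of characters, the left side is constant on each coset. So there are only finitely many rational values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}(ii) and (iii)]
We first note that a full $p$-set $S_{d,\N^d}(c_0;c_1,\dots,c_d)$ contains $O((\log T)^d)$ integers $n\in[1,T]$. Indeed, take a minimal vanishing subsum of $-n+c_0+\sum c_ip^{n_i}$ that contains $-n$. By Theorem \ref{Evertse}, the exponents $n_i$ occurring in it are $O(\log T)$.

Now let $Z$ be one of the sets in Proposition \ref{reduction}. There are two cases.

\emph{Case 1: all the $P_j$ are constant.} By Theorem \ref{Laurent}, equation \eqref{zero} defines a semilinear set. So $Z$ is $p$-semilinear, and Lemma \ref{noether} applies to it.

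\emph{Case 2: some $P_j$, say $P_1$, is not constant.} As $F$ is diagonalizable, there are an eigenvalue $\alpha$ and a linear form $\ell$ on $W$ such that $\ell\circ F=\alpha\ell$ and $\ell\circ P_1$ is not constant. Put $Q_j=\ell\circ P_j$ and $c_i=\ell(a_i)$. For $n\in Z$, we have
\[
\sum_jQ_j(n)\lambda_j^n-\sum_ic_i\alpha^{b_i}=0
\]
for some $b$. Discard the terms that vanish identically. For large $n$, the remaining terms are nonzero. Choose a minimal vanishing subsum containing $Q_1(n)\lambda_1^n$, and apply Theorem \ref{Evertse} with the powers of the $\lambda_j$ and of $\alpha$ as the units. The ratio of any two units in this subsum has height $O(\log n)$.

For $j\neq1$, the height of $(\lambda_j/\lambda_1)^n$ is a fixed positive multiple of $n$. So for large $n$, the subsum contains no term with $j\neq1$. It follows that
\begin{equation}\label{final}
Q_1(n)=\sum_{i\in I}c_i\alpha^{b_i}\lambda_1^{-n},\qquad\mathrm h(\alpha^{b_i}\lambda_1^{-n})=O(\log n)\quad(i\in I)
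\end{equation}
for some $I\subseteq\{1,\dots,s\}$. The group generated by $\alpha$ and $\lambda_1$ has $O((\log T)^2)$ elements of height $O(\log T)$. As $Q_1$ is not constant, $Z$ has $O((\log T)^{2s})$ elements below $T$. Together with Case 1, this proves (ii).

Now suppose that $\phi|_A$ is semisimple. In Case 2, we then have $\lambda_1=1$ and $\deg Q_1=1$. So we can solve \eqref{final} for $n$, and Lemma \ref{rational} shows that $Z$ is covered by finitely many full $p$-sets. Thus $S$ is the union of finitely many arithmetic progressions and of its intersections with finitely many full $p$-sets. Each such intersection equals $S_{d,\Lambda}(c_0;c_1,\dots,c_d)$, where $\Lambda$ is an exponent set of $S$. By part (i), $\Lambda$ is a Sem\"enov set. This proves (iii).
\end{proof}

\section{A corrected question}

Our results lead to the following replacement for Question \ref{q}.

\begin{question}\label{new}
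Is every return set of a dominant rational self-map in characteristic $p$ a finite union of arithmetic progressions and of sets $S_{d,\Lambda}(c_0;c_1,\dots,c_d)$ in which $\Lambda$ is a Sem\"enov set?
\end{question}

No smaller class with the usual closure properties can work.

\begin{proposition}
Let $\mathcal C$ be a class of subsets of the spaces $\N^d$ that contains the semilinear sets and is closed under products, finite unions, finite intersections and projections. Suppose that Question \ref{q}, with $\mathcal C$ in place of the semilinear sets, has a positive answer for all affine automorphisms of the groups $\Ga^l\times\Gm^{l'}$. Then $\mathcal C$ contains every Sem\"enov set.
\end{proposition}

\begin{proof}
Let $\Lambda$ be a Sem\"enov set, and let $\widetilde\Lambda$ and the return set $S$ be given by Theorem \ref{realize}. The set $S$ has density zero, so it contains no infinite progression. Up to a finite set, it is therefore a finite union of sets $S_{d',\Lambda'}(c'_0;c'_1,\dots,c'_{d'})$ with $\Lambda'\in\mathcal C$.

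By Theorem \ref{Laurent}, the equation $\sum_ip^{rb_i+e_i}=c'_0+\sum_jc'_jp^{n_j}$ defines a semilinear subset of $\N^{d+d'}$. Intersect it with $\N^d\times\Lambda'$, project to $\N^d$, and take the union over the finitely many $\Lambda'$. The result belongs to $\mathcal C$ and differs from $\widetilde\Lambda$ by a finite set. Hence $\widetilde\Lambda\in\mathcal C$, and so $\Lambda\in\mathcal C$.
\end{proof}

We do not know the answer to Question \ref{new} in general, even for tori. By Theorem \ref{structure}(i) and the proof of part (iii), the only missing point for affine self-maps is to show that the solutions $n$ of \eqref{final} lie in finitely many full $p$-sets. When $Q_1$ has degree at least $2$, this includes equations such as $n^2=p^{n_1}+\dots+p^{n_s}$. These are the open Diophantine problems that were shown in \cite{CGSZ21} to be part of the dynamical Mordell--Lang problem for tori.

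\end{document}
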